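\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
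\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Excited states and energy landscapes]{Excited states and energy landscapes of multiconfiguration and related models for atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $N$-electron energy restricted to any closed cone of wavefunctions which is invariant under one-particle linear maps. This covers Hartree-Fock theory, multiconfiguration (MCSCF) theory, geminal models and sums of non-orthogonal determinants. We prove that, in every such model, the Palais-Smale condition holds exactly below the ionization threshold, and that neutral and positively charged molecules have a ground state and infinitely many excited states below this threshold. Our main result compares the nonlinear energy landscape with the exact one. If the model contains all the states built on $K$ orbitals then, below the essential spectrum, its sublevel sets are homotopy equivalent to those of the Schr\"odinger energy, up to an energy shift $O(K^{-1+\delta})$. The exponent $1$ cannot be improved. The topology of the landscape can therefore change in a lasting way only near the true eigenvalues. We also show that every MCSCF state can be joined to an almost exact ground state over a barrier of the same size. Convergence of the excited wavefunctions is obtained under a completeness assumption on the natural orbitals.
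\end{abstract}

\maketitle

Most variational methods of quantum chemistry restrict the quadratic form of the $N$-electron Hamiltonian to a nonlinear set of wavefunctions. Hartree-Fock theory uses Slater determinants. The multiconfiguration (MCSCF) method uses linear combinations of determinants built on $K\geq N$ unknown orbitals, and it is meant to become exact when $K\to\infty$. Excited states should be saddle points of the restricted energy. However, the restriction also creates local minima and saddle points with no physical meaning. Telling the two kinds apart is an old problem~\cite{GolYeaJor-83,CanGalLew-06}, and recent computations confirm that the Morse index is not a reliable guide~\cite{MarBur-23,GraEtal-26}.

This raises two questions. Does a given nonlinear model have a full series of excited states, like the Schr\"odinger operator? And how is its landscape, with all its spurious critical points, related to the true spectrum?

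In the linear case, neutral and positively charged molecules have infinitely many eigenvalues below the ionization threshold, by the theorem of Zhislin and Sigalov~\cite{Zhislin-60,ZhiSig-65}. In Hartree-Fock theory, minimizers were found by Lieb and Simon~\cite{LieSim-77}, and infinitely many critical points by Lions~\cite{Lions-87}. Lewin~\cite{Lewin-18} proved the Palais-Smale condition below the Hartree-Fock threshold and deduced the analogue of the Zhislin-Sigalov theorem. Jeon and Jin~\cite{JeoJin-26} have removed his assumption on the sign of the interaction.

Less is known once correlation is included. The existence of MCSCF minimizers was studied by Le Bris~\cite{LeBris-94} and established in general by Friesecke~\cite{Friesecke-03} and Lewin~\cite{Lewin-04,Lewin-11}. Infinitely many MCSCF solutions are constructed in~\cite{Lewin-04}. For each $K$, finitely many of them are interpreted as excited states, and their energies tend to the true eigenvalues when $K\to\infty$. We are not aware of a Zhislin-Sigalov theorem for any correlated nonlinear model, nor of a theorem describing the whole landscape of such a model.

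We address both questions using a single structural property, the invariance of the model under all one-particle linear maps. It is important that these maps need not be unitary. Stationarity under them prevents particles from escaping below the threshold, which gives the Zhislin-Sigalov theorem in all the models at once. For the second question, we construct a path of one-particle operators, from the identity to an operator of rank at most $K$, which raises the energy of every state in a given sublevel set by at most $CK^{-1+\delta}$. This path does not depend on the state or on the model. It shows that the spurious features of the landscape die out within an energy window of size $K^{-1+\delta}$, whereas one lasting feature appears near each Schr\"odinger eigenvalue.

Section~\ref{sec:results} contains the definitions and the statements. The existence theory is proved in Sections~\ref{sec:PS} and~\ref{sec:Zhislin}, and the comparison with the linear problem in Sections~\ref{sec:landscape} and~\ref{sec:states}.

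\section{Main results}\label{sec:results}

\subsection{The linear problem}
We use real wavefunctions with $q\geq1$ spin states. Let $\gh=L^2(\R^3\times\{1,\dots,q\},\R)$ and $\gh_N=\bigwedge_1^N\gh$. Spin variables are omitted from the notation. We always assume that
\begin{equation}\label{eq:Vw}
V,w\in L^{3/2}(\R^3,\R)+L^\infty_\eps(\R^3,\R),\qquad w\text{ even},
\end{equation}
where the subscript $\eps$ means that the bounded part can be taken arbitrarily small. The Hamiltonian
$$H=H^V(N)=\sum_{j=1}^N\big(-\Delta_{x_j}+V(x_j)\big)+\sum_{1\leq j<k\leq N}w(x_j-x_k)$$
is understood in the form sense, and $\cE(\Psi)=\ps{\Psi,H\Psi}$. The same letter $\cE$ is used for other particle numbers. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms, and $[\Psi]=\Psi/\|\Psi\|$. The set
$$\cS=\big\{\Psi\in\gh_N\cap H^1\ :\ \|\Psi\|=1\big\}$$
is endowed with the $H^1$ distance. The potentials are infinitesimally form-bounded, so the sublevel sets $\cS^c=\{\Psi\in\cS:\cE(\Psi)\leq c\}$ are bounded in $H^1$. We call $E^V(N)=\lambda_1\leq\lambda_2\leq\cdots$ the min-max values of $H$.

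Atoms and molecules correspond to the \emph{Coulomb case}
\begin{equation}\label{eq:Coulomb}
V(x)=-\sum_{\ell=1}^M\frac{z_\ell}{|x-R_\ell|},\qquad w(x)=\frac1{|x|},\qquad z_\ell>0,\qquad Z=\sum_{\ell=1}^Mz_\ell.
\end{equation}
The essential spectrum of $H$ is then $[E^V(N-1),\infty)$, by the HVZ theorem~\cite{ReeSim4}.

\subsection{Models and their critical points}
For an operator $A$ on $\gh$ we set $\Gamma(A)=A^{\otimes N}$ and $\dG(A)=\sum_jA_j$, where $A_j$ acts on $x_j$. The annihilation operator is $a(f)\Psi=\sqrt N\int f(x)\Psi(x,\cdot)\,dx$, and its adjoint is $\Phi\mapsto f\wedge\Phi$.

\begin{definition}
A \emph{model} is a closed subset $\cX\neq\{0\}$ of $\gh_N$, not empty, such that
$$\boxed{t\,\Gamma(A)\cX\subset\cX\qquad\text{for all $t\in\R$ and all bounded $A$ on $\gh$.}}$$
We set $\cM=\cM(\cX)=\cX\cap\cS$, $\cM^c=\cX\cap\cS^c$ and $E^V(\cX)=\inf_\cM\cE$.
\end{definition}

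The main example is the MCSCF model
$$\cR_K=\Big\{\Psi\in\bigwedge_1^NP\text{ for some subspace $P\subset\gh$ with }\dim P\leq K\Big\}.$$
The smallest possible $P$ is the range of the one-particle density matrix $\gamma_\Psi$, whose kernel is $N\int\Psi(x,z)\Psi(y,z)\,dz$. Its dimension is called the rank of $\Psi$. For $K=N$ we get Hartree-Fock theory. Other models are $\gh_N$ itself and the closures of the cones generated by:
\begin{itemize}
\item the complete active space states $\phi_1\wedge\cdots\wedge\phi_n\wedge\Theta$, with $\Theta$ of rank at most $K-n$;
\item the sums of $r$ Slater determinants, with no orthogonality constraint;
\item the matrix product states of given bond dimension on $K$ arbitrary, possibly non-orthogonal, orbitals;
\item the geminal powers $G\wedge\cdots\wedge G$, or the products $G_1\wedge\cdots\wedge G_{N/2}$, with $G,G_j\in\gh_2$.
\end{itemize}
The last states have infinite rank in general. Methods which impose an arbitrary list of configurations of orthonormal orbitals are usually not models in our sense.

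The complete metric space $\cM$ need not be a manifold, so we use the notion of critical point of Degiovanni and Marzocchi~\cite{DegMar-94}. The \emph{weak slope} $|d\cE|(\Psi)$ is the supremum of the $\sigma\geq0$ for which there are a neighborhood $U$ of $\Psi$ in $\cM$, some $t_0>0$ and a continuous map $\eta:U\times[0,t_0]\to\cM$ with
$$\|\eta(\Phi,t)-\Phi\|_1\leq t,\qquad \cE(\eta(\Phi,t))\leq\cE(\Phi)-\sigma t.$$
It is lower semicontinuous in $\Psi$. Wherever $\cM$ is a smooth submanifold, it is the norm of the usual derivative of $\cE_{|\cM}$. A \emph{critical point} is a zero of $|d\cE|$.

By Lemma~\ref{lem:slope} below, a critical point on $\cM(\cR_K)$ with energy $E$ solves the \emph{MCSCF equations}
\begin{equation}\label{eq:MCSCF}
\boxed{\ps{g\wedge a(f)\Psi,(H-E)\Psi}=0,\qquad \ps{\Theta,(H-E)\Psi}=0}
\end{equation}
for all one-particle functions $f,g\in H^1$ and all $\Theta\in\bigwedge_1^N\ran\gamma_\Psi$. These express stationarity with respect to the orbitals and to the coefficients. The second equation says that $E$ is one of the eigenvalues, called \emph{roots}, of the form $\cE$ on $\bigwedge_1^N\ran\gamma_\Psi$.

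\subsection{Excited states}
\subsubsection{The Palais-Smale condition}
A model determines its own ions. We put $\cX_N=\cX$ and
$$\cX_{n-1}=\overline{\{a(f)\Psi\ :\ f\in\gh,\ \Psi\in\cX_n\}}\subset\gh_{n-1},$$
so that $\cX_0=\R$ and $E^V(\cX_0)=0$. For $\cX=\cR_K$, the set $\cX_{N-k}$ consists of the $(N-k)$-particle states of rank at most $K-k$. The threshold of the model is
$$\Sigma(\cX)=\min_{k=1,\dots,N}\big\{E^V(\cX_{N-k})+E^0(\cX_k)\big\}.$$
The Palais-Smale condition holds at level $c$ if every sequence in $\cM$ with $\cE(\Psi_n)\to c$ and $|d\cE|(\Psi_n)\to0$ has a subsequence converging in $H^1$.

\begin{theorem}[Nonlinear HVZ theorem]\label{thm:PS}
Assume~\eqref{eq:Vw} and let $\cX$ be any model. The Palais-Smale condition holds at every level $c<\Sigma(\cX)$, and it fails at every level $c\geq E^V(\cX_{N-1})$. If $w\geq0$, then $\Sigma(\cX)=E^V(\cX_{N-1})$.
\end{theorem}

For repulsive interactions, the half-line $[E^V(\cX_{N-1}),\infty)$ is thus exactly the set of levels at which compactness is lost. For $\cX=\cR_N$, the compactness statement is due to Lewin~\cite{Lewin-18} when $w\geq0$ and to Jeon and Jin~\cite{JeoJin-26} in general. For $\cX=\cR_K$, it was known for minimizing sequences~\cite{Friesecke-03,Lewin-11}.

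\subsubsection{Existence for atoms and molecules}
Following~\cite{Lewin-04,Lewin-18}, we consider the minimax levels
\begin{equation}\label{eq:ck}
c_k(\cX)=\inf_{\substack{f:\,\bS^{k-1}\to\cM\\ \text{continuous and odd}}}\ \max_{\bS^{k-1}}\ \cE\circ f.
\end{equation}
They form a non-decreasing sequence, and $c_1(\cX)=E^V(\cX)$.

\begin{theorem}[Zhislin-Sigalov theorem in every model]\label{thm:Zhislin}
In the Coulomb case with $N<Z+1$, let $\cX$ be any model. Then every $c_k(\cX)$ is a critical value of $\cE$ on $\cM$, and
$$\boxed{\lambda_k\leq c_k(\cX)<E^V(\cX_{N-1}),\qquad\lim_{k\to\infty}c_k(\cX)=E^V(\cX_{N-1}).}$$
In particular, there is a ground state and there are infinitely many critical values below the threshold.
\end{theorem}

For each fixed $K\geq N$, we obtain infinitely many solutions of~\eqref{eq:MCSCF} below the lowest energy of $N-1$ electrons in $K-1$ orbitals. For the last three families listed above, even the existence of a ground state seems to be new. Since $\cM$ may be singular, we make no claim about Morse indices.

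\subsection{The energy landscape}
The exact landscape is simple. For $\lambda_k\leq c<\lambda_{k+1}$, the set $\cS^c$ has the homotopy type of the sphere $\bS^{k-1}$. The MCSCF equations, on the other hand, keep spurious solutions for all $K$. For instance, every Hartree-Fock solution satisfies~\eqref{eq:MCSCF}. The following is our main result.

\begin{theorem}[Convergence of the landscape]\label{thm:landscape}
In the Coulomb case, fix $b<E^V(N-1)$ and $0<\delta<1$. There are constants $C$ and $K_0$ such that, with
$$\boxed{\eps_K=CK^{-1+\delta},}$$
the following holds for all $K\geq K_0$ and every model $\cX\supset\cR_K$.
\begin{enumerate}
\item[(i)] There is a continuous odd map $r:\cS^b\to\cM$ such that $r(\cS^c)\subset\cM^{c+\eps_K}$ for all $c\leq b$. The two maps
$$r:\cM^c\to\cM^{c+\eps_K},\qquad r:\cS^c\to\cS^{c+\eps_K}$$
are homotopic to the inclusions, through odd maps.

\item[(ii)] If $c\leq b$, $\lambda_k+\eps_K\leq c$ and $c+\eps_K\leq c'<\lambda_{k+1}$, then
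$$\boxed{{\rm Im}\big(H_*(\cM^c)\to H_*(\cM^{c'})\big)\simeq H_*(\bS^{k-1})}$$
in singular homology with any coefficients. The same is true after identifying $\Psi$ with $-\Psi$, if $\bS^{k-1}$ is replaced by $\R P^{k-1}$.

\item[(iii)] If $\lambda_k\leq b$, then $\lambda_k\leq c_k(\cX)\leq\lambda_k+\eps_K$.
\end{enumerate}
\end{theorem}

In the language of persistent homology~\cite{ChaEtal-09}, (i) says that the two filtrations are $\eps_K$-interleaved. The sets $\cM^c$ themselves may be very complicated. By (ii), what survives an increase of the energy by $\eps_K$ is the sphere of the linear problem and nothing else. The eigenvalues and their multiplicities can thus be read from the nonlinear landscape, up to an error of order $\eps_K$.

For local minima we can say more, with no restriction on the energy.

\begin{theorem}[No deep spurious minimum]\label{thm:barrier}
In the Coulomb case with $N<Z+1$, fix $b\in\R$ and $0<\delta<1$. There is a constant $C$ such that, for $K$ large, every $\Psi\in\cM(\cR_K)$ with $\cE(\Psi)\leq b$ is the starting point of a continuous path in $\cM(\cR_K)$ along which
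$$\cE\leq\cE(\Psi)+CK^{-1+\delta}$$
and whose end point has an energy at most $\lambda_1+CK^{-1+\delta}$.
\end{theorem}

\begin{remark}[The exponent]
One cannot take $\eps_K=o(1/K)$. The ground state $\Psi$ of helium ($N=q=Z=2$) is non-degenerate, with a positive spatial part. By Sobolev's theorem~\cite{Sobolev-22}, the $j$th singular value of the operator with kernel $\nabla_{x_1}\Psi(x_1,x_2)$ is then asymptotic to a positive multiple of $1/j$. For a state in $\cR_K$ the corresponding operator has rank at most $3K$. The squared $H^1$ distance from $\Psi$ to $\cR_K$ is therefore at least of order $1/K$, and so is $c_1(\cR_K)-\lambda_1$.\qed
\end{remark}

\begin{remark}[Other minimax levels]
The relation between the various minimax levels is left open in~\cite{Lewin-18}. The levels defined by the genus or by the $\mathbb Z_2$-cohomological index are equal to $\lambda_k$ on $\cS$, and these indices are monotone under odd maps. By (i), they also lie in $[\lambda_k,\lambda_k+\eps_K]$ on $\cM$.\qed
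\end{remark}

Our last result concerns the wavefunctions. It is the only one which is conditional.

\begin{theorem}[Convergence of the states]\label{thm:states}
In the Coulomb case, let $\lambda=\lambda_k=\cdots=\lambda_{k+d-1}<E^V(N-1)$ be an eigenvalue of multiplicity $d$. Call $\cV$ the set of its normalized eigenfunctions and $\cL$ the span of the eigenfunctions of lower energy. Assume that
\begin{equation}\label{eq:complete}
\cL\subset\overline{\Gamma(\gamma_\Psi)\gh_N}^{\,H^1}\qquad\text{for all }\Psi\in\cV.
\end{equation}
Fix $0<\delta<1$. For all large $K$ there is a critical point $\Psi_K$ on $\cM(\cR_K)$ with
$$0\leq\cE(\Psi_K)-\lambda\leq CK^{-1+\delta},\qquad\dist_{H^1}(\Psi_K,\cV)^2\leq CK^{-1+\delta}.$$
Its energy is the $j$th root in~\eqref{eq:MCSCF} for some $k\leq j<k+d$.
\end{theorem}

The last statement means that there is no ``root flipping''~\cite{CanGalLew-06} at $\Psi_K$. Condition~\eqref{eq:complete} is void for $k=1$. It holds when the natural orbitals with non-zero occupation number span a dense subspace of $H^1$. It can fail for reasons of symmetry, as for the spin-polarized states of helium. Otherwise it is related to the question of whether occupation numbers can vanish~\cite{GieLee-13}. We have not verified it for any excited state.

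\section{Proof of Theorem~\ref{thm:PS} on the Palais-Smale condition}\label{sec:PS}

\subsection{Geometric properties of models}
The next lemma replaces the study of localized finite-rank states in~\cite{Friesecke-03,Lewin-11}. Related stability properties appear in algebraic geometry, in the definition of Pl\"ucker varieties~\cite{DraEgg-18}.

\begin{lemma}[Removing and adding a particle]\label{lem:geom}
Let $\cX$ be a model.
\begin{enumerate}
\item[(i)] Each $\cX_n$ is a model, and $\cM(\cX_n)\neq\emptyset$.
\item[(ii)] If $\Phi\in\cX_{N-1}$ and $g\in\gh$, then $g\wedge\Phi\in\cX$.
\item[(iii)] If $\Psi\in\cX$, then $\Psi(x_1,\dots,x_k,\cdot)\in\cX_{N-k}$ for almost every $(x_1,\dots,x_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Psi\in\cX$, $f\in\gh$ and let $A$ have finite rank. Take a unit vector $g\perp\ran A$ and set $B=A+|g\rangle\langle f|$. Then $B^*g=f$, and $B=A$ on $f^\perp$. As $a(f)\Psi\in\bigwedge_1^{N-1}f^\perp$, we have
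$$\Gamma(A)a(f)\Psi=\Gamma(B)a(B^*g)\Psi=a(g)\Gamma(B)\Psi\in\cX_{N-1}.$$
A bounded operator is the strong limit of a bounded sequence of finite-rank operators. Hence $\cX_{N-1}$ is a model, and we can iterate. Applying $\Gamma(e^\Delta)$ to a non-zero state gives a non-zero state in $H^1$.

(ii) By antisymmetry, $\Gamma(1+t|g\rangle\langle f|)\Psi=\Psi+t\,g\wedge a(f)\Psi$. Dividing by $t\to\infty$ shows that $g\wedge a(f)\Psi\in\cX$, and we pass to the closure.

(iii) The averages of the $\gh_{N-1}$-valued function $x\mapsto\Psi(x,\cdot)$ over balls are of the form $a(f)\Psi$. Lebesgue's differentiation theorem gives the case $k=1$. The general case follows by induction and Fubini's theorem.
\end{proof}

\begin{lemma}[Admissible variations]\label{lem:slope}
Let $\Psi\in\cM$ and $Y=\dG(A)\Psi$, with $A$ bounded on both $\gh$ and $H^1$. If $\cX=\cR_K$, we also allow $Y=\Gamma(\gamma_\Psi)\Theta$ with $\Theta\in\gh_N$. Then
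\begin{equation}\label{eq:slope}
\big|\ps{Y,(H-\cE(\Psi))\Psi}\big|\leq\|\Psi\|_1\|Y\|_1\,|d\cE|(\Psi).
\end{equation}
\end{lemma}

\begin{proof}
For $\Phi\in\cM$ near $\Psi$, set $\theta(\Phi,t)=\Gamma(1+tA)\Phi$ in the first case and $\theta(\Phi,t)=\Phi+t\Gamma(\gamma_\Phi)\Theta$ in the second. Note that $\gamma_\Phi:\gh\to H^1$ depends continuously on $\Phi\in H^1$. In both cases $\theta$ is continuous with values in $\cX\cap H^1$. Moreover $\theta(\Phi,t)=\Phi+tY_\Phi+O(t^2)$ uniformly, where $Y_\Phi$ is continuous in $\Phi$ and $Y_\Psi=Y$. Thus
\begin{align*}
[\theta(\Phi,t)]&=\Phi+t\big(Y_\Phi-\ps{Y_\Phi,\Phi}\Phi\big)+O(t^2),\\
\cE([\theta(\Phi,t)])&=\cE(\Phi)+2t\ps{Y_\Phi,(H-\cE(\Phi))\Phi}+O(t^2).
\end{align*}
We use $\eta(\Phi,t)=[\theta(\Phi,\pm t/\ell)]$ in the definition of the weak slope, with any $\ell>2\|\Psi\|_1\|Y\|_1$.
\end{proof}

\subsection{Compactness below the threshold}
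Let $\chi^2+\zeta^2=1$ be a smooth partition of unity in $\R^3$, with $0\leq\chi\leq1$, $\chi=1$ on $\{|x|\leq1\}$ and $\chi=0$ on $\{|x|\geq2\}$. Put $\chi_R=\chi(\cdot/R)$, $\zeta_R=\zeta(\cdot/R)$ and
$$J_I=\prod_{j\in I}\zeta_R(x_j)\prod_{j\notin I}\chi_R(x_j),\qquad I\subset\{1,\dots,N\}.$$
Extending $\cE$ to functions without symmetry, we have
\begin{equation}\label{eq:IMS}
\begin{gathered}
\sum_IJ_I^2=1,\qquad\sum_I|I|\,J_I^2=\dG(\zeta_R^2),\\
\ps{J_I^2\Psi,H\Psi}=\cE(J_I\Psi)-\|\Psi\nabla J_I\|^2.
\end{gathered}
\end{equation}

\begin{lemma}[Localization]\label{lem:loc}
For $b\in\R$ and $\eps>0$ there is an $R_*$ with the following property. For each $\Psi\in\cM^b$ one can find $R\in[1,R_*]$ such that
$$\ps{J_I^2\Psi,H\Psi}\geq\Sigma(\cX)\|J_I\Psi\|^2-\eps\qquad\text{for all }I\neq\emptyset,$$
and $\ps{J_\emptyset^2\Psi,H\Psi}\geq\lambda_1\|J_\emptyset\Psi\|^2-\eps$.
\end{lemma}

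\begin{proof}
The last term in~\eqref{eq:IMS} is $O(R^{-2})$, which settles the case $I=\emptyset$ for large $R$. Let $|I|=k\geq1$. When the variables in $I$ are frozen, $J_I\Psi$ belongs to $\cX_{N-k}$ almost everywhere, by Lemma~\ref{lem:geom}. When the other variables are frozen, it belongs to $\cX_k$. Hence
$$\cE(J_I\Psi)\geq\Sigma(\cX)\|J_I\Psi\|^2-\sum_{j\in I}\int\Big(|V(x_j)|+\sum_{i\notin I}|w(x_i-x_j)|\Big)J_I^2\Psi^2.$$
On the support of $J_I$ we have $|x_j|\geq R$, and either $|x_i-x_j|\geq R$ or $|x_j|\leq3R$. For any $\tau>0$, it follows that
$$|w(x_i-x_j)|\leq\big(|w|\mathbf 1_{|\cdot|\geq R}+(|w|-\tau)_+\big)(x_i-x_j)+\tau\mathbf 1_{R\leq|x_j|\leq3R}$$
on this support. The functions $V\mathbf 1_{|\cdot|\geq R}$, $w\mathbf 1_{|\cdot|\geq R}$ and $(|w|-\tau)_+$ tend to $0$ in $L^{3/2}+L^\infty$ when $R,\tau\to\infty$. By the Sobolev inequality, their contributions are uniformly small on $\cM^b$ for $\tau$ large and $R\geq R_0$. Finally, one of the $L$ radii $R=4^lR_0$, $l=1,\dots,L$, satisfies $\int_{R\leq|x_1|\leq3R}\Psi^2\leq1/L$. We take $L$ so large that $\tau/L$ is small, and $R_*=4^LR_0$.
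\end{proof}

If $\Psi_n\wto0$ in $L^2$ with bounded energy, then $J_\emptyset\Psi_n\to0$ in $L^2$, uniformly for $R\leq R_*$, by Rellich's theorem. Summing over $I$ gives
\begin{equation}\label{eq:weak}
\Psi_n\in\cM,\quad\Psi_n\wto0\qquad\Longrightarrow\qquad\liminf_{n\to\infty}\cE(\Psi_n)\geq\Sigma(\cX).
\end{equation}

Consider now a sequence with $\cE(\Psi_n)\to c<\Sigma(\cX)$ and $|d\cE|(\Psi_n)\to0$. It is bounded in $H^1$. Fix $\eps>0$, let $R_n\leq R_*$ be given by Lemma~\ref{lem:loc}, and use $A_n=\zeta_{R_n}^2$ in~\eqref{eq:slope}. Testing the linear equation with a one-particle multiplier is a classical idea~\cite{HofHof-77,Lieb-84}, and invariance makes it available here. The term $I=\emptyset$ has weight zero in $\dG(A_n)$, so that
\begin{align*}
o(1)=\ps{\dG(A_n)\Psi_n,(H-c)\Psi_n}&=\sum_{I\neq\emptyset}|I|\ps{J_I^2\Psi_n,(H-c)\Psi_n}\\
&\geq\big(\Sigma(\cX)-c\big)\ps{\Psi_n,\dG(A_n)\Psi_n}-N2^N\eps.
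\end{align*}
Consequently
$$\limsup_{n\to\infty}\int_{|x_1|\geq2R_*}\Psi_n^2\leq\frac{2^N\eps}{\Sigma(\cX)-c}.$$
The sequence is tight, and a subsequence converges in $L^2$.

Next we use $A=Q=\mathbf 1(|p|>\Lambda)$ in~\eqref{eq:slope}, where $p=-i\nabla$. Calling $W$ the total potential, we find by symmetry
$$\|\nabla Q_1\Psi_n\|^2+\ps{Q_1\Psi_n,(W-c)\Psi_n}\to0.$$
The functions $Q_1\Psi_n$ are bounded in $H^1$ and are $O(1/\Lambda)$ in $L^2$. As $|W|$ is infinitesimally form-bounded, the Cauchy-Schwarz inequality shows that the second term tends to $0$ when $\Lambda\to\infty$, uniformly in $n$. Thus $\limsup_n\|\nabla Q_1\Psi_n\|\to0$ when $\Lambda\to\infty$. For fixed $\Lambda$, the sequence $\nabla_{x_1}(1-Q_1)\Psi_n$ converges in $L^2$. Therefore $\nabla_{x_1}\Psi_n$ is a Cauchy sequence and, by antisymmetry, $\Psi_n$ converges in $H^1$.

\subsection{Lack of compactness above the threshold}\label{sec:Weyl}
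Let $c\geq e:=E^V(\cX_{N-1})$ and $H'=H^V(N-1)$. Let $g_n\in\gh$ be a normalized multiple of $\chi_n(x)\cos(\xi\cdot x)$, with $|\xi|^2=c-e$. Then $g_n$ is bounded in $H^1$, $g_n\wto0$, $\|g_n\|_{L^6}\to0$ and $(-\Delta-c+e)g_n\to0$ in $L^2$. Define the closed sets
$$\cN_n=\{\Phi\in\cM(\cX_{N-1})\ :\ a(g_n)\Phi=0\}.$$
For fixed $\Phi\in H^1$ we have $\Gamma(1-|g_n\rangle\langle g_n|)\Phi=\Phi-g_n\wedge a(g_n)\Phi\to\Phi$ in $H^1$. Hence $\inf_{\cN_n}\cE\to e$. Ekeland's principle provides $\Phi_n\in\cN_n$ such that $e_n:=\cE(\Phi_n)\to e$ and
\begin{equation}\label{eq:Ekeland}
\cE(\Phi)\geq e_n-\tfrac1n\|\Phi-\Phi_n\|_1\qquad\text{for all }\Phi\in\cN_n.
\end{equation}
By Lemma~\ref{lem:geom}, $\Psi_n=g_n\wedge\Phi_n$ belongs to $\cM$. It satisfies $a(g_n)\Psi_n=\Phi_n$ and $\Psi_n\wto0$, so it has no convergent subsequence.

Both $\int|V|g_n^2$ and $\sup_y\int|w(\cdot-y)|g_n^2$ tend to $0$. Thus, uniformly in $\Xi\in\gh_N\cap H^1$,
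\begin{align*}
\ps{\Xi,(H-c)\Psi_n}&=\sqrt N\ps{\Xi,(H-c)\,g_n\otimes\Phi_n}\\
&=\ps{a(g_n)\Xi,(H'-e_n)\Phi_n}+o(1)\|\Xi\|_1.
\end{align*}
The choice $\Xi=\Psi_n$ gives $\cE(\Psi_n)\to c$. Now let $\Psi=\Psi_n+\Xi\in\cM$ be close to $\Psi_n$ and let $\Phi=a(g_n)\Psi=\Phi_n+a(g_n)\Xi$. Expanding the two quadratic forms, we get
$$\cE(\Psi)-\cE(\Psi_n)=\ps{\Phi,(H'-e_n)\Phi}+o(1)\|\Xi\|_1+O(\|\Xi\|_1^2).$$
Since $[\Phi]\in\cN_n$, the first term on the right is at least $-C\|\Xi\|_1/n$ by~\eqref{eq:Ekeland}. This shows that $|d\cE|(\Psi_n)\to0$, and the Palais-Smale condition fails at $c$.

Taking $c=e$ and applying this construction to each $\cX_n$, we also obtain
\begin{equation}\label{eq:monotone}
E^V(\cX_n)\leq E^V(\cX_{n-1}),\qquad n=1,\dots,N.
\end{equation}
If $w\geq0$, then $0\leq E^0(\cX_k)\leq E^0(\cX_0)=0$, and so $\Sigma(\cX)=E^V(\cX_{N-1})$.\qed

\section{Proof of Theorem~\ref{thm:Zhislin}}\label{sec:Zhislin}

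\subsection{Deformations}
We use the deformation theorem of Corvellec, Degiovanni and Marzocchi~\cite[Thm.~2.11]{CorDegMar-93}. Let $G$ be a continuous function on a complete metric space $X$, and let $\cF\subset X$ be closed. Assume that $|dG|>\sigma>0$ at all points within a distance $h>0$ of $\cF$. Then there is a continuous $\eta:X\times[0,h]\to X$ such that $\dist(\eta(u,t),u)\leq t$ and $G(\eta(u,t))\leq G(u)$ for all $u$, and $G(\eta(u,t))\leq G(u)-\sigma t$ for $u\in\cF$.

\begin{lemma}[Odd deformation]\label{lem:deform}
Let $\cF=-\cF$ be a closed subset of $\cM$, $0<h<1$ and $\sigma>0$. If $|d\cE|>\sigma$ within a distance $h$ of $\cF$, there is a continuous odd map $\eta:\cM\to\cM$ with
$$\|\eta(\Psi)-\Psi\|_1\leq h,\qquad\cE(\eta(\Psi))\leq\cE(\Psi)-\sigma h\,\mathbf 1_\cF(\Psi).$$
The assumption holds for all small $h$ and $\sigma$ if $\cF$ contains no critical point and $\sup_\cF\cE<\Sigma(\cX)$.
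\end{lemma}

\begin{proof}
The projection $\cM\to\cM/\{\pm1\}$ is a double cover and a local isometry onto a complete metric space. We apply the quoted theorem in the quotient and lift the homotopy, starting from the identity. The lift is odd by uniqueness. It stays in the ball of radius $h$ around $\Psi$, because this ball is disjoint from the one around $-\Psi$. The last statement follows from Theorem~\ref{thm:PS} and the lower semicontinuity of the weak slope.
\end{proof}

Suppose that $c=c_k(\cX)<\Sigma(\cX)$ is not a critical value. By Theorem~\ref{thm:PS}, the set $\cF=\{|\cE-c|\leq\eps\}$ contains no critical point for small $\eps$. Take $f$ in~\eqref{eq:ck} with $\max\cE\circ f<c+\min(\eps,\sigma h)$. Then $\max\cE\circ\eta\circ f<c$, which is absurd. So $c_k(\cX)$ is a critical value whenever it lies below $\Sigma(\cX)$.

By the Borsuk-Ulam theorem, the image of any $f$ in~\eqref{eq:ck} meets the orthogonal complement of any $k-1$ vectors. The max-min principle then gives $c_k(\cX)\geq\lambda_k$. Using instead the first $k-1$ vectors of a fixed orthonormal basis of $\gh_N$, we find $\Psi_k\in\cM$ with $\Psi_k\wto0$ and $\cE(\Psi_k)\leq c_k(\cX)+1/k$. By~\eqref{eq:weak}, $\liminf_kc_k(\cX)\geq\Sigma(\cX)$. These two arguments are taken from~\cite{Lewin-18}.

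\subsection{The strict inequality}
It remains to prove that $c_k(\cX)<e:=E^V(\cX_{N-1})$. We argue by induction on $N$, for all models. We first claim that, for $R$ large, there is a state $\Phi_R\in\cM(\cX_{N-1})$ with all its particles in $\{|x|\leq2R\}$ and
\begin{equation}\label{eq:ion}
\cE(\Phi_R)\leq e+CR^{-2}.
\end{equation}
For $N=1$ take $\Phi_R=1$. For $N\geq2$, the induction hypothesis says that $e<E^V(\cX_{N-2})$ and that $e$ is attained at some $\Phi$. With $H'=H^V(N-1)$, formula~\eqref{eq:IMS} for $N-1$ particles gives
$$\sum_I\ps{J_I\Phi,(H'-e)J_I\Phi}\leq CR^{-2}.$$
For $I\neq\emptyset$ we freeze the particles in $I$ and drop their kinetic energy and their repulsions. By Lemma~\ref{lem:geom} and~\eqref{eq:monotone},
$$\cE(J_I\Phi)\geq\big(E^V(\cX_{N-2})-C/R\big)\|J_I\Phi\|^2\geq e\|J_I\Phi\|^2$$
for $R$ large. Since $\|J_\emptyset\Phi\|\to1$, the state $\Phi_R=[\Gamma(\chi_R)\Phi]$ satisfies~\eqref{eq:ion}.

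We conclude with Zhislin's trial states. As $N-1<Z$, there is an $L>2$ with
$$\kappa:=\frac Z{L+2}-\frac{N-1}{L-2}>0.$$
Fix a $k$-dimensional space of smooth functions supported in $\{L<|x|<L+1\}$, and let $g_R=R^{-3/2}g(\cdot/R)$ for $g$ in its unit sphere. The map $g\mapsto g_R\wedge\Phi_R$ is odd and takes its values in $\cM$, by Lemma~\ref{lem:geom}. The supports are disjoint, so there is no exchange term. Once the nuclei lie in $\{|x|\leq R\}$, we have
$$\cE(g_R\wedge\Phi_R)\leq e-\frac\kappa R+\frac{C_k}{R^2}.$$
This is smaller than $e$ for $R$ large.\qed

\section{Proof of Theorems~\ref{thm:landscape} and~\ref{thm:barrier} on the landscape}\label{sec:landscape}

From now on we are in the Coulomb case. We write $\ps{x}=(1+|x|^2)^{1/2}$.

\subsection{Compression to $K$ orbitals}
The states in $\cS^b$ have no uniform decay and no regularity beyond $H^1$, so no finite set of orbitals approximates them uniformly. The next lemma says that they can nevertheless all be moved into the same $K$ orbitals with almost no increase of their energy.

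\begin{lemma}[Compression]\label{lem:compress}
Fix $b<E^V(N-1)$ and $0<\delta<1$. For $K$ large there are bounded operators $(B_\tau)_{\tau\in[0,1]}$ on $\gh$, with $B_0=1$ and $B_1$ of rank at most $K$, such that $(\Psi,\tau)\mapsto[\Gamma(B_\tau)\Psi]$ is well defined and continuous from $\cS^b\times[0,1]$ to $\cS$, and
\begin{equation}\label{eq:compress}
\boxed{\cE\big([\Gamma(B_\tau)\Psi]\big)\leq\cE(\Psi)+CK^{-1+\delta}.}
\end{equation}
In addition, $B_1\to1$ strongly when $K\to\infty$.
\end{lemma}

\begin{proof}
Fix $b<b'<E^V(N-1)$ and let $2\kappa=E^V(N-1)-b'$. Choose $2<s<3$, $m\geq1$ and $\nu>0$ such that
$$\alpha:=\frac3s+\frac3m+3\nu\leq\frac1{1-\delta}.$$
In the first two steps, $A$ is either $\ps{x}^{2m}$ or $\ps{p}^s$.

\subsubsection*{Step 1. A coercivity estimate.}
We claim that
\begin{equation}\label{eq:coercive}
\ps{A_1u,(H-e)u}\geq\kappa\ps{u,A_1u}-C\|u\|^2
\end{equation}
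for all $e\leq b'$ and all $u\in\gh_N$ with $u,A_1u\in H^1$. Write $H=H'-\Delta_{x_1}+W_1$, where $H'=H^V(N-1)$ acts on $x_2,\dots,x_N$ and
$$W_1=V(x_1)+\sum_{j=2}^N\frac1{|x_1-x_j|}.$$
The operator $A_1$ commutes with $H'$, and $A_1^{1/2}u$ is antisymmetric in the last $N-1$ variables. Hence $\ps{A_1u,(H'-e)u}\geq2\kappa\ps{u,A_1u}$. It suffices to show that
\begin{equation}\label{eq:one-body}
\ps{A_1u,(-\Delta_{x_1}+W_1+\kappa)u}\geq-C\|u\|^2.
\end{equation}

For $A=\ps{x}^{2m}$, let $F=\ps{x_1}^m$. The left side of~\eqref{eq:one-body} is
$$\ps{Fu,(-\Delta_{x_1}+W_1+\kappa-|\nabla F|^2F^{-2})Fu}\geq\int U(x_1)F^2u^2,$$
where we have dropped the repulsion, used Hardy's inequality and set
$$U(x)=\sum_{\ell=1}^M\frac1{4M|x-R_\ell|^2}+V(x)+\kappa-\frac{m^2}{\ps{x}^2}.$$
This function is bounded below, and it is positive outside a ball. So $UF^2\geq-C$.

For $A=\ps{p}^s$, write $s=2+2\sigma$ with $0<\sigma<1/2$. We need the bound
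\begin{equation}\label{eq:Hardy}
\big\|\ps{p}^\sigma|x-y|^{-1}v\big\|_{L^2(\R^3)}\leq C\|\ps{p}^{1+\sigma}v\|_{L^2(\R^3)},
\end{equation}
uniformly in $y$. To prove it, note that the Fourier kernel of $\ps{p}^\sigma|x-y|^{-1}$ is bounded in modulus by
$$C\frac{\ps{\xi}^\sigma}{|\xi-\xi'|^2}\leq C\frac{\ps{\xi'}^\sigma}{|\xi-\xi'|^2}+\frac C{|\xi-\xi'|^{2-\sigma}}.$$
Up to constants, these are the kernels of $|x|^{-1}\ps{p}^\sigma$ and $|x|^{-1-\sigma}$. Thus~\eqref{eq:Hardy} follows from Hardy's inequality $\||x|^{-a}v\|\leq C\||p|^av\|$, valid for $0\leq a<3/2$, with $a=1$ and $a=1+\sigma$. Let $D=\ps{p_1}$. Applying~\eqref{eq:Hardy} in $x_1$, with the other variables frozen, gives $\|D^\sigma W_1u\|\leq C\|D^{1+\sigma}u\|$. The left side of~\eqref{eq:one-body} is therefore at least
$$\|D^{2+\sigma}u\|^2-\|D^{1+\sigma}u\|^2-C\|D^{2+\sigma}u\|\,\|D^{1+\sigma}u\|\geq-C'\|u\|^2,$$
by interpolation. This proves~\eqref{eq:coercive}.

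\subsubsection*{Step 2. Two flows.}
Let $\Psi\in\cS$ with $\cE(\Psi)\leq(b+b')/2$, and let $\Psi_t=\Gamma(e^{-tA})\Psi\neq0$. The semigroup $e^{-tA}$ is strongly continuous and uniformly bounded on $H^1$. (In the first case, use $|\nabla e^{-tA}|\leq2m\,tAe^{-tA}$.) So $\Psi_t$ is jointly continuous in $(\Psi,t)$. For $t>0$ it is $C^1$ in $t$, and $A_1\Psi_t\in H^1$. Set
$$u=[\Psi_t],\qquad e(t)=\cE(u),\qquad n(t)=\|\Psi_t\|^2\leq1.$$
Then $(\log n)'=-2N\ps{u,A_1u}$. As long as $e(t)\leq b'$, inequality~\eqref{eq:coercive} gives
$$e'(t)=-2N\ps{A_1u,(H-e(t))u}\leq\kappa(\log n)'(t)+2NC.$$
By continuity, there is a $t_0>0$ independent of $\Psi$ such that
$$\lambda_1\leq e(t)\leq e(0)+2NCt+\kappa\log n(t),\qquad0\leq t\leq t_0.$$
This bounds the increase of the energy by $2NCt$. It also bounds $n(t)$ from below by a positive constant.

We run the two flows one after the other, each for a small time $t$. This gives a path from $1$ to
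$$B=f(p)g(x),\qquad f(p)=e^{-t\ps{p}^s},\qquad g(x)=e^{-t\ps{x}^{2m}}.$$
Along this path the energy of any $\Psi\in\cS^b$ increases by at most $Ct$. At its end,
\begin{equation}\label{eq:norm}
1/C\leq\|\Gamma(B)\Psi\|\leq\|\Gamma(B)\Psi\|_1\leq C,
\end{equation}
with $C$ independent of $t$ and $\Psi$.

\subsubsection*{Step 3. Truncation of the rank.}
Let $L=t^{-1/m}$ and $\Lambda=t^{-1/s-\nu}$. Let $\Pi$ be the orthogonal projection in $\gh$ onto the periodic Fourier modes of the cube $(-3L,3L)^3$ with frequency at most $\Lambda$, extended by zero outside the cube. The operator $\widetilde B=f(p)\chi_L\Pi g(x)$ has rank at most $C(L\Lambda)^3=Ct^{-\alpha}$, and
$$B-\widetilde B=f(p)(1-\chi_L)g(x)+f(p)\chi_L(1-\Pi)g(x).$$
As an operator from $L^2$ to $H^1$, the first term has a norm at most $Ct^{-1/s}e^{-1/t}$. For the second we take adjoints. Multiplication by $\chi_L$ maps $H^j(\R^3)$ into the periodic Sobolev space of the cube, uniformly in $L\geq1$. Hence, for every integer $j$,
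$$\big\|(1-\Pi)\chi_L\,f(p)\ps{p}\big\|\leq C_j\Lambda^{-j}\sup_\xi\ps{\xi}^{j+1}f(\xi)\leq C_jt^{j\nu-1/s}.$$
Thus $\|B-\widetilde B\|_{L^2\to H^1}\leq Ct^2$. We also have $\|B\|\leq1$ and $\|B\|_{L^2\to H^1}\leq Ct^{-1/s}$. Expanding the tensor product, we find $\|\Gamma(B')\Psi-\Gamma(B)\Psi\|_1\leq Ct$ for every $B'$ on the segment from $B$ to $\widetilde B$. By~\eqref{eq:norm}, the normalized energy varies by $O(t)$ along this segment.

We append the segment to the path of Step 2, and we choose $t$ so that the bound $Ct^{-\alpha}$ on the rank equals $K$. Then $t\leq CK^{-1+\delta}$, which proves~\eqref{eq:compress}. When $t\to0$, both $B$ and $\widetilde B$ tend to $1$ strongly.
\end{proof}

\begin{remark}
The operators $B_\tau$ do not act on the spin. Theorem~\ref{thm:landscape} therefore also holds, with the same proof, for the spin-restricted MCSCF method, in which $P$ is the tensor product of $\R^q$ with a space of at most $K/q$ spatial orbitals.\qed
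\end{remark}

\subsection{Proof of Theorem~\ref{thm:landscape}}
Set $r(\Psi)=[\Gamma(B_1)\Psi]$. This map is odd and takes its values in $\cR_K\subset\cX$. The homotopy $[\Gamma(B_\tau)\Psi]$ stays in $\cX$ when $\Psi\in\cX$, by invariance. So (i) follows from~\eqref{eq:compress}.

Let $\Pi_k$ be the projection onto the span of the first $k$ eigenfunctions, and let $S_k$ be the unit sphere of this space. Using $r_{|S_k}$ in~\eqref{eq:ck} gives the upper bound in (iii). The lower bound was proved in Section~\ref{sec:Zhislin}.

For $\lambda_k\leq a<\lambda_{k+1}$, the set $\cS^a$ contains $S_k$, and $\Pi_k$ does not vanish on it. The energy of $[\Pi_k\Psi+\tau(1-\Pi_k)\Psi]$ is non-decreasing in $\tau\in[0,1]$, so $\cS^a$ retracts by deformation onto $S_k$. Under the assumptions of (ii), the inclusions
$$\cS^{c-\eps_K}\subset\cS^c\subset\cS^{c'}$$
are thus homotopy equivalences. Consider the maps
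$$\cS^{c-\eps_K}\xrightarrow{\ r\ }\cM^c\hookrightarrow\cS^c\xrightarrow{\ r\ }\cM^{c'}\hookrightarrow\cS^{c'}.$$
By (i), the composition of two consecutive arrows is homotopic to an inclusion. It follows that the second arrow is onto in homology and that the third is one-to-one. The image of their composition is therefore isomorphic to $H_*(\cS^c)\simeq H_*(\bS^{k-1})$. All the maps and homotopies are odd, so the argument passes to the quotient.\qed

\subsection{Proof of Theorem~\ref{thm:barrier}}
Since $N<Z+1$, we can fix $\lambda_1<b_0<E^V(N-1)$. On the unit circle of a two-dimensional space, any point can be joined to a minimizer of $\cE$ by an arc along which $\cE$ does not increase. We will use this twice.

Assume first that $\cE(\Psi)\leq b_0$. Such an arc joins $\Psi$ to an exact ground state, inside $\cS$. We go from $\Psi$ to $r(\Psi)$ by Lemma~\ref{lem:compress}, and then follow the image of the arc under $r$. This path has the required properties.

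In the general case, it suffices to reach $\cM^{b_0}$ over a barrier $O(1/K)$. Fix $\Theta\in\cS^{b_0}$ of finite rank $m$. We are going to empty $m$ orbitals of $\Psi$, one at a time, each at a cost $O(1/K)$. The span of $\Theta$ and of the resulting state is then contained in $\cR_K$, and an arc in this span leads to $\cM^{b_0}$. A similar strategy is used for neural networks in~\cite{FreBru-17}.

Let $\Psi\in\bigwedge_1^NP$, with $P\subset H^1$ of dimension $K'\in[K-m,K]$ and $e=\cE(\Psi)\leq b+1$. Take an orthonormal basis $(\phi_j)$ of $P$ which is also orthogonal in $H^1$, and let $\Psi_j=\phi_j\wedge a(\phi_j)\Psi$ be the part of $\Psi$ in which $\phi_j$ is occupied. The determinants of the $\phi_j$ are orthogonal in $H^1$, so
$$\sum_{j=1}^{K'}\Psi_j=N\Psi,\qquad\sum_{j=1}^{K'}\|\Psi_j\|_1^2=N\|\Psi\|_1^2.$$
Let $Q(\Phi)=\ps{\Phi,(H-e)\Phi}\leq C_0\|\Phi\|_1^2$. Since $Q(\Psi)=0$, averaging over $j$ gives an index for which
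$$-2\ps{\Psi_j,(H-e)\Psi}+(C_0+1)\|\Psi_j\|_1^2\leq C/K.$$
For this index and $0\leq\tau\leq1$,
$$Q(\Psi-\tau\Psi_j)\leq\tau\big(C/K-\|\Psi_j\|^2\big).$$
If $\|\Psi_j\|^2\geq1/2$, the right side is negative for $\tau>0$ and $K$ large. Then $\Psi-\tau\Psi_j\neq0$ and its normalized energy is below $e$. Otherwise $\|\Psi-\tau\Psi_j\|^2\geq1/2$, and the normalized energy is at most $e+2C/K$. At $\tau=1$ the orbital $\phi_j$ is empty, as we wanted.\qed

\section{Proof of Theorem~\ref{thm:states}}\label{sec:states}

A critical point with energy close to $\lambda$ could be far from $\cV$, so the minimax argument has to be localized. Let $\cM=\cM(\cR_K)$, and take $r$ and $\eps_K$ from Theorem~\ref{thm:landscape} with $b=\lambda$. The constants $C,\kappa>0$ below do not depend on $K$.

Split $\Psi\in\cS$ as $\Psi_-+\Psi_0+\Psi_+$, according to the spectrum of $H$ below, at and above $\lambda$. Put $y=y(\Psi)=\|\Psi_-\|$. We have
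$$\cE(\Psi)-\lambda=\ps{\Psi_-,(H-\lambda)\Psi_-}+\ps{\Psi_+,(H-\lambda)\Psi_+}.$$
The first term lies between $-Cy^2$ and $-\kappa y^2$, and the second is at least $\kappa\|\Psi_+\|_1^2$. Therefore
\begin{equation}\label{eq:dist}
\|\Psi-\Psi_0\|_1^2+\dist_{H^1}(\Psi,\cV)^2\leq C\big(y^2+(\cE(\Psi)-\lambda)_+\big).
\end{equation}

\subsubsection*{Step 1. A bound on the slope, uniform in $K$.}
We claim that there are $\rho,\sigma_0>0$, independent of $K$, such that
\begin{equation}\label{eq:uniform}
\Psi\in\cM,\quad0<y\leq7\rho,\quad\cE(\Psi)\leq\lambda+y^2\quad\Longrightarrow\quad|d\cE|(\Psi)>\sigma_0y.
\end{equation}
For such a state, $|\cE(\Psi)-\lambda|\leq Cy^2$. Using~\eqref{eq:dist}, we find for small $\rho$
$$\|(H-\cE(\Psi))\Psi\|_{H^{-1}}\leq Cy,\qquad\ps{\Psi_-,(H-\cE(\Psi))\Psi}\leq-\frac\kappa2y^2.$$
Fix $\beta>0$. For $\Psi\in\cV$ and a unit vector $\Xi\in\cL$, assumption~\eqref{eq:complete} gives a $\Theta$ with
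\begin{equation}\label{eq:approx}
\|\Gamma(\gamma_\Psi)\Theta-\Xi\|_1<\beta.
\end{equation}
This inequality is stable under small changes of $(\Psi,\Xi)$. By compactness, it can be achieved for all unit vectors $\Xi\in\cL$ and all $\Psi$ in a fixed $H^1$ neighborhood of $\cV$. If $\rho$ is small, there is thus a $Y=\Gamma(\gamma_\Psi)\Theta$ with $\|Y-\Psi_-\|_1\leq\beta y$. For $\beta$ small enough,
$$|\ps{Y,(H-\cE(\Psi))\Psi}|\geq\frac\kappa4y^2,\qquad\|Y\|_1\leq Cy.$$
Now~\eqref{eq:uniform} follows from Lemma~\ref{lem:slope}.

\subsubsection*{Step 2. Existence of a critical point near $\cV$.}
Consider the closed symmetric subsets of $\cM$
$$\cF_1=\{\lambda\leq\cE\leq\lambda+\eps_K,\ y\leq5\rho\},\qquad\cF_2=\{\cE\leq\lambda+\eps_K,\ 4\rho\leq y\leq6\rho\}.$$
There is a small $h_2\leq\rho$, independent of $K$ large, such that $\cE\leq\lambda+\rho^2$ and $3\rho\leq y\leq7\rho$ within a distance $h_2$ of $\cF_2$. By~\eqref{eq:uniform}, the slope exceeds $\sigma_0\rho$ there. Take $K$ so large that $\eps_K<\sigma_0\rho h_2$. Lemma~\ref{lem:deform} gives an odd map $\eta_2$ which moves points by at most $\rho$, never increases $\cE$, and sends $\cF_2$ into $\{\cE<\lambda\}$.

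Suppose that $\cF_1$ contains no critical point. We have $\lambda+\eps_K<E^V(N-1)\leq\Sigma(\cR_K)$. So Lemma~\ref{lem:deform} gives an odd map $\eta_1$ which moves points by at most $\rho$, never increases $\cE$, and lowers it on $\cF_1$ by some $\mu>0$. The number $\mu$ may depend on $K$. Let
$$\cN=\{\Psi\in\cM:\cE(\Psi)<\lambda\}\cup\cF_1,\qquad T=\eta_2\circ\eta_1.$$
Take $\Psi\in\cN$ with $\cE(T\Psi)\geq\lambda$. Then $\Psi\in\cF_1$, so $y(\eta_1\Psi)\leq6\rho$. Also $\eta_1\Psi\notin\cF_2$, so in fact $y(\eta_1\Psi)<4\rho$ and $y(T\Psi)\leq5\rho$. Hence $T\Psi\in\cF_1$ and $\cE(T\Psi)\leq\cE(\Psi)-\mu$. It follows that $T(\cN)\subset\cN$ and that
$$T^n(\cN)\subset\{\cE<\lambda\}\qquad\text{for }n>\eps_K/\mu.$$

On the other hand, $r(S_k)\subset\cN$ for $K$ large, where $S_k$ is the unit sphere spanned by the first $k$ eigenfunctions. Indeed, $\cE\leq\lambda+\eps_K$ on $r(S_k)$. If $\Phi\in S_k$ and $\cE(r(\Phi))\geq\lambda$, then $\cE(\Phi)\geq\lambda-\eps_K$, whence $y(\Phi)^2\leq C\eps_K$. As $B_1\to1$ strongly, $r(\Phi)-\Phi$ tends to $0$ in $L^2$ uniformly on $S_k$, and so $y(r(\Phi))\leq5\rho$.

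The odd map $T^n\circ r$ therefore sends $S_k$ into $\{\cE<\lambda\}$. This contradicts $c_k(\cR_K)\geq\lambda_k$. Hence $\cF_1$ contains a critical point $\Psi_K$.

\subsubsection*{Step 3. Conclusion.}
The slope vanishes at $\Psi_K$, so~\eqref{eq:uniform} forces
$$y(\Psi_K)^2\leq\cE(\Psi_K)-\lambda\leq\eps_K.$$
The bound on the distance follows from~\eqref{eq:dist}. Let $\mu_1\leq\mu_2\leq\cdots$ be the roots associated with $\Psi_K$. By~\eqref{eq:approx}, the space $\bigwedge_1^N\ran\gamma_{\Psi_K}$ contains vectors which tend to a basis of $\cL$ in $H^1$. Thus $\mu_{k-1}\leq\lambda_{k-1}+o(1)<\lambda$ if $k\geq2$. For $j\geq k+d$, the min-max principle gives $\mu_j\geq\lambda_{k+d}>\lambda+\eps_K$. So the index of the root $\cE(\Psi_K)$ lies between $k$ and $k+d-1$.\qed

\end{document}
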